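\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\cone}{\mathtt{Cone}}
\DeclareMathOperator{\interval}{\mathtt{Int}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Primitive recursive categoricity spectra via domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Koh and Ng determined the primitive recursive categoricity spectra of relatively $\Delta^0_2$-categorical equivalence structures and linear orders, relatively $\Delta^0_3$-categorical Boolean algebras, and computably categorical trees. We give a short proof of their theorem. It uses no priority argument, and all but one of the required copies are given by explicit definitions.
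\end{abstract}

\maketitle

\section{Introduction}

The degree of categoricity of a computable structure measures how hard it is to find isomorphisms between its computable copies \cite{FKM10}. The same question can be asked of algorithms that may not use unbounded search. Following Kalimullin, Melnikov and Ng \cite{KMN17}, an infinite structure in a finite language is \emph{punctual} if its domain is $\omega$ and its relations and operations are primitive recursive. It is \emph{punctually categorical} if any two punctual copies are linked by an isomorphism that is primitive recursive in both directions.

Punctual categoricity is rare: no infinite linear order or Boolean algebra has it \cite{KMN17}. One therefore asks which oracles make the isomorphisms primitive recursive. Their degrees form the spectrum $\prcat(M)$, defined below. Building on \cite{KM21,BK21}, Bazhenov, Koh and Ng proved the following.

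\begin{theorem}[\cite{BKN26a}]\label{thm:main}
Let $M$ be a punctual structure.
\begin{enumerate}
\item If $M$ is an equivalence structure, linear order, Boolean algebra or tree that is computably categorical but not punctually categorical, then $\prcat(M)=\cone(\Delta^0_1)$.
\item If $M$ is an equivalence structure, linear order or Boolean algebra that is relatively $\Delta^0_2$-categorical but not relatively $\Delta^0_1$-categorical, then $\prcat(M)=\cone(\Delta^0_2)$.
\item If $M$ is a Boolean algebra that is relatively $\Delta^0_3$-categorical but not relatively $\Delta^0_2$-categorical, then $\prcat(M)=\cone(\Delta^0_3)$.
\end{enumerate}
\end{theorem}

We give a new proof of all three parts. Like the original, it starts from the classical descriptions of the structures concerned, which we state where they are needed. It uses no result of \cite{BKN26a}. That paper also treats some particular $\Delta^0_3$-categorical linear orders, which lie outside Theorem~\ref{thm:main} and are not considered here.

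The hardest steps in \cite{BKN26a} are a priority argument for equivalence structures of unbounded character (Lemma~2.4 there) and two long constructions on labelled trees of generators for part (3) (Lemmas~4.6 and~4.7). Each of the latter codes both limits of a double approximation. Three observations remove these steps.
\begin{itemize}
\item It suffices to bound the functions $f$ for which ``$s<f(m)$'' is $\Sigma^0_{n-1}$. So no structure has to code two limits.
\item For unbounded character, we make large classes appear early instead of making small classes appear late. The requirements then do not interact.
\item Both algebras in part (3) come from one explicitly defined linear order, and both are decoded by splitting an element into two infinite parts.
\end{itemize}

Several ideas are borrowed. Padding is the basic method of \cite{KMN17}. Coding halting and stabilising stages into indices, and recovering them from a standard copy by a pigeonhole or adjacency argument, is the method of \cite{BKN26a}; see also \cite{BK21,BKN26b}. Our arguments for part (1), and for linear orders and Boolean algebras in part (2), are compressed versions of the ones in \cite{BKN26a}. The order used for part (3) adapts the layout used for the linear order $\omega\cdot\eta$ in \cite[Theorem~3.4]{BKN26a}, together with an elementary instance of the pairs of structures of \cite{AK90}. Functions approximable from below were used to code oracles into isomorphism types and embeddings in, for example, \cite{BRZ}.

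\subsection{Preliminaries}

For total functions, $f\leq_{PR}g$ means that $f$ is obtained from $g$ and the primitive recursive functions by composition and primitive recursion \cite{KM21}. The resulting degrees are the PR-degrees.

\begin{definition}[\cite{BK21}]
For punctual $M$, the set $\prcat(M)$ consists of the PR-degrees $\dd$ such that every punctual $B\cong M$ admits an isomorphism $h:M\to B$ with $h,h^{-1}\leq_{PR}\dd$. The set $\cone(\Delta^0_n)$ consists of the PR-degrees lying above all total $\Delta^0_n$ functions.
\end{definition}

A $\Delta^0_n$ isomorphism has a $\Delta^0_n$ inverse, so $\cone(\Delta^0_n)\subseteq\prcat(M)$ whenever $M$ is $\Delta^0_n$-categorical. Only the reverse inclusions need proof. Finite structures satisfy none of the hypotheses of Theorem~\ref{thm:main}.

Throughout, we fix an infinite punctual $M$ and a degree $\dd\in\prcat(M)$, and call a function \emph{tame} if it is $\leq_{PR}\dd$. By composition, any two punctual copies of $M$ are linked by a \emph{tame isomorphism}, that is, one which is tame in both directions.

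Let $\FF_n$ be the class of positive nondecreasing $f:\omega\to\omega$ for which the relation $s<f(m)$ is $\Sigma^0_{n-1}$. Here $\Sigma^0_0$ means primitive recursive.

\begin{lemma}\label{lem:dom}
If every $f\in\FF_n$ is bounded pointwise by a tame function, then $\dd\in\cone(\Delta^0_n)$.
\end{lemma}

\begin{proof}
The hypothesis extends to every total $f$ for which $s<f(m)$ is $\Sigma^0_{n-1}$, since $m\mapsto 1+\max_{j\leq m}f(j)$ is then in $\FF_n$. We use induction on $n$. Let $g$ be a total $\Delta^0_n$ function.

If $n=1$, let $f(m)$ be the running time of $g(m)$, and let $b\geq f$ be tame. Running the computation for $b(m)$ steps shows that $g$ is tame.

If $n>1$, write $g(m)=\lim_t G(m,t)$ with $G$ total and $\Delta^0_{n-1}$. As $\FF_{n-1}\subseteq\FF_n$, the function $G$ is tame by induction. Let $f(m)$ be the least stage from which $G(m,\cdot)$ is constant. Then
\[
s<f(m)\iff(\exists t\geq s)\ G(m,t)\neq G(m,t+1),
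\]
which is $\Sigma^0_{n-1}$. So there is a tame $b\geq f$, and $g(m)=G(m,b(m))$ is tame.
\end{proof}

\emph{Conventions on copies:} Finite objects are identified with their codes, and the code of a tuple is at least as large as each entry. Call a set \emph{ample} if it is primitive recursive and includes the range of an injective primitive recursive function $p$. Its $k$-th element is at most $\max_{i\leq k}p(i)$, so its increasing enumeration is primitive recursive in both directions. We may therefore allow a punctual structure to have any ample domain.

Suppose that $U$ is a punctual relational structure and that $S\subseteq U$ is c.e.\ and includes an ample set $P$. Write $S=\bigcup_t S_t$, where $S_0=P$ and the relation $u\in S_t$ is primitive recursive. \emph{Tag} each $u\in S$ by replacing it with $\langle u,t\rangle$, where $t$ is least with $u\in S_t$. This gives a punctual copy of the substructure $S$. We suppress the tags, as we need only two facts about this copy: the points of $P$ can be named primitive recursively, and the code of each point bounds its coordinates.

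For part (1) we choose the tags ourselves. Given an ample $P\subseteq U$ and $f\in\FF_1$, let $U^f$ be the copy of $U$ in which $u\in P$ has tag $0$ and $u\notin P$ has tag $f(u)$. It is punctual because the graph of $f$ is primitive recursive. Any $m+1$ distinct numbers include some $u\geq m$, so
\begin{equation}\label{eq:late}
\text{among any $m+1$ points of $U^f$ outside $P$, one has code at least $f(m)$.}
\end{equation}

\begin{lemma}\label{lem:delay}
Let $U$ be a punctual copy of a relational structure $M$, and let $P\subseteq U$ be ample. Suppose that for each automorphism $\alpha$ of $U$ there is a primitive recursive sequence of pairwise disjoint finite sets $X_i$ with $\alpha(X_i)\not\subseteq P$ for all $i$. Then $\dd\in\cone(\Delta^0_1)$.
\end{lemma}

\begin{proof}
Let $f\in\FF_1$, and let $h:U\to U^f$ be a tame isomorphism. Erasing tags turns $h$ into an automorphism of $U$; take the corresponding sets $X_i$. By \eqref{eq:late}, the tame function $m\mapsto\max h(X_0\cup\dots\cup X_m)$ bounds $f$. Apply Lemma~\ref{lem:dom}.
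\end{proof}

\begin{lemma}\label{lem:blocks}
Let $M$ be relational and not punctually categorical. Suppose that $M$ is partitioned into finitely many blocks, that automorphisms permute the blocks, and that every permutation preserving each block is an automorphism. Then $\dd\in\cone(\Delta^0_1)$.
\end{lemma}

\begin{proof}
If only one block were infinite, then $M$ would be punctually categorical: given two punctual copies, match the finitely many points outside that block as some isomorphism does, and match the rest in increasing order. So there are two infinite blocks $P$ and $P'$.

The truth of an atomic formula depends only on the blocks of its arguments and the equalities between them. Hence there is a punctual copy $U$ in which all infinite blocks are ample. Any automorphism sends one of $P,P'$ to a block other than $P$. Apply Lemma~\ref{lem:delay}, with the $X_i$ listing the singletons of whichever of the two is sent there.
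\end{proof}

\section{Equivalence Structures}

An equivalence structure has \emph{bounded character} if the sizes of its finite classes are bounded. Call a size $k\leq\omega$ \emph{recurrent} if infinitely many classes have size $k$. We use two results of \cite{CCHM06} about computable equivalence structures.
\begin{itemize}
\item Computable categoricity and relative $\Delta^0_1$-categoricity are both equivalent to having bounded character and at most one recurrent size.
\item Relative $\Delta^0_2$-categoricity is equivalent to having bounded character or finitely many infinite classes.
\end{itemize}

If $M$ has bounded character and $k$ is recurrent, then $M$ has the punctual copy
\[
A=E\sqcup\{(i,j):i\in\omega,\ j<k\}.
\]
Here the pairs are grouped into classes by their first coordinate, and $E$ is the obvious primitive recursive presentation of the classes of the finitely many other sizes.

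\begin{theorem}\label{thm:eq1}
If $M$ is a computably categorical equivalence structure that is not punctually categorical, then $\prcat(M)=\cone(\Delta^0_1)$.
\end{theorem}

\begin{proof}
If some $k\geq2$ is recurrent, apply Lemma~\ref{lem:delay} to $A$ with $P=\{(i,0):i\in\omega\}$ and $X_i=\{(i,0),(i,1)\}$. No automorphism maps $X_i$ into $P$, since the points of $P$ are pairwise inequivalent.

Otherwise only finitely many classes have more than one element. Apply Lemma~\ref{lem:blocks}, taking as blocks these classes and the set of all remaining points.
\end{proof}

\begin{theorem}\label{thm:eq2}
If an equivalence structure $M$ is relatively $\Delta^0_2$-categorical but not relatively $\Delta^0_1$-categorical, then $\prcat(M)=\cone(\Delta^0_2)$.
\end{theorem}

By the results quoted above, one of the next two lemmas applies.

\begin{lemma}
If $M$ has bounded character and recurrent sizes $k<l\leq\omega$, then $\dd\in\cone(\Delta^0_2)$.
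\end{lemma}

\begin{proof}
Let $f\in\FF_2$. Group the triples of the c.e.\ set
\[
S=\{(m,s,j):(s\leq f(m)\text{ and }j<k)\text{ or }(s<f(m)\text{ and }j<l)\}
\]
into classes by their first two coordinates. The class $(m,s)$ has size $k$ if $s=f(m)$, and size $l$ if $s<f(m)$. Since $l$ is already recurrent in $E$, we have $B=E\sqcup S\cong M$. Since $S$ contains every $(m,0,0)$, tagging makes $B$ punctual.

Let $h:A\to B$ be a tame isomorphism. The points $h(0,0),\dots,h(m,0)$ lie in $m+1$ different classes of size $k$. So one of them is $(m',f(m'),j)$ for some $m'\geq m$ and some $j$. Thus $\max_{i\leq m}h(i,0)\geq f(m)$, and Lemma~\ref{lem:dom} applies.
\end{proof}

\begin{lemma}\label{lem:unbounded}
If $M$ has unbounded character and finitely many infinite classes, then $\dd\in\cone(\Delta^0_2)$.
\end{lemma}

\begin{proof}
The union of the infinite classes is primitive recursive, so we can effectively list the finite classes by their least elements. Let $f\in\FF_2$, and let $g(m)$ be the largest size of a finite class meeting $[0,f(m)]$, or $0$ if there is none. The relation $s<g(m)$ is $\Sigma^0_1$, so $g(m)=\lim_t g(m,t)$ for a computable approximation that is nondecreasing in $t$.

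We build a punctual $B\cong M$ with a primitive recursive sequence of points $b_m$ such that the class of $b_m$ is finite and has more than $g(m)$ elements. Then $h^{-1}(b_m)>f(m)$ for every isomorphism $h:M\to B$, and Lemma~\ref{lem:dom} applies.

\smallskip
\emph{Construction:} We enumerate a set $S\subseteq\omega\times\omega$, whose classes are its columns. Initially column $i$ contains just $(i,0)$. Columns are assigned finite classes of $M$ as \emph{targets}. A finite class is \emph{new} if it has never been a target. At stage $t$, do the following.
\begin{description}
\item[Step 1] Take in turn each $m\leq t$ such that $m=t$ or $g(m,t)>g(m,t-1)$. Search for a new class whose size exceeds both $g(m,t)$ and the current size of column $2m$. Make it the target of column $2m$. Pass the former target, if any, to the first odd column without one.
\item[Step 2] Give the first new class to the first odd column without a target.
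\item[Step 3] Extend each column with a target $C$, if necessary, to $|C\cap[0,t]|$ points.
\end{description}

\emph{Verification:} Each search halts, because the character is unbounded and only finitely many classes have been used. Each odd column receives one target and keeps it. Column $2m$ changes its target finitely often, and its final target has more than $g(m)$ elements. No column is ever larger than its current target, so by Step 3 each column ends with the size of its final target.

Every finite class becomes a target, by Step 2. Afterwards it belongs to exactly one column at a time, and it moves at most once. So the final targets give a size-preserving bijection between the columns and the finite classes of $M$. Let $B$ consist of the tagged copy of $S$ together with the infinite classes of $M$, and put $b_m=(2m,0)$. Lemma~\ref{lem:unbounded} and Theorem~\ref{thm:eq2} are proved.
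\end{proof}

\section{Linear Orders}

We write $\eta$ for the order type of $\QQ$, and $J\cdot K$ for the order obtained by replacing each point of $K$ with a copy of $J$. Sets of tuples are ordered lexicographically. We use the following facts about computable linear orders.
\begin{itemize}
\item Computable categoricity and relative $\Delta^0_1$-categoricity are both equivalent to having finitely many adjacent pairs \cite{GD80,Rem81a}. Such an order is a finite sum of copies of $1$ and $\eta$.
\item A relatively $\Delta^0_2$-categorical order is a finite sum of orders of types $1$, $\omega$, $\omega^*$ and $n\cdot\eta$, for finite $n\geq 1$ \cite{McC03}.
\end{itemize}
The \emph{standard copy} of such a sum is built from the usual presentations of $\omega$ and $\QQ$.

\begin{theorem}[see also \cite{BK21}]\label{thm:lo1}
If $M$ is an infinite computably categorical linear order, then $\prcat(M)=\cone(\Delta^0_1)$.
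\end{theorem}

\begin{proof}
Let $U$ be the standard copy, and let $P$ be the set of positive integers in one of its summands $\QQ$. The interval $(0,1)$ of that summand misses $P$. Its preimage under any automorphism is infinite and convex, so it includes a nonempty open rational interval of some summand. That interval contains an injective primitive recursive sequence. Apply Lemma~\ref{lem:delay} to the singletons of this sequence.
\end{proof}

For $f\in\FF_2$, put
\[
\omega_f=\{(m,s):s\leq f(m)\}.
\]
This is a c.e.\ set of order type $\omega$ containing every $(m,0)$. After tagging, it is a punctual copy of $\omega$.

\begin{theorem}\label{thm:lo2}
If a linear order $M$ is relatively $\Delta^0_2$-categorical but not relatively $\Delta^0_1$-categorical, then $\prcat(M)=\cone(\Delta^0_2)$.
\end{theorem}

\begin{proof}
Let $A$ be the standard copy. It has a primitive recursive function $p$ that returns the immediate predecessor of a point whenever there is one: this is clear inside each summand, and there are only finitely many boundaries between summands.

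As $M$ has infinitely many adjacent pairs, some summand is $\omega$, $\omega^*$, or $n\cdot\eta$ with $n\geq2$. Reversing the order if necessary, we may assume that it is $\omega$ or $n\cdot\eta$. Then
\[
M\cong K+J\cdot\omega+K',
\]
where $K,J,K'$ have standard copies and $J$ has a first point $u$ and a last point $v$. Indeed, for $\omega$ we take $J=1$, and for $n\cdot\eta$ we use
\[
n\cdot\eta\cong n\cdot\eta+(n-1)+J\cdot\omega,\qquad J=1+n\cdot\eta+(n-1).
\]

Given $f\in\FF_2$, let $B=K+J\cdot\omega_f+K'$, and let $h:A\to B$ be a tame isomorphism. Let $b_m$ be the point $u$ in the copy of $J$ indexed by $(m+1,0)$. Its immediate predecessor is the point $v$ in the copy indexed by $(m,f(m))$. Hence $h(p(h^{-1}(b_m)))\geq f(m)$, and Lemma~\ref{lem:dom} applies.
\end{proof}

\section{Boolean Algebras}

For a linear order $L$ with a least point, $\interval(L)$ is the algebra of finite unions of intervals $[u,v)$, where $u\in L$ and $v\in L\cup\{\infty\}$. We code an element by the increasing list of the endpoints in $L$ of its maximal intervals. If $L$ is punctual, so is $\interval(L)$, and the code of an element bounds the codes of its endpoints. An element of a Boolean algebra is \emph{infinite} if infinitely many elements lie below it. In $\interval(L)$ this just means that it is an infinite set.

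We use the following facts about computable Boolean algebras.
\begin{itemize}
\item Computable categoricity and relative $\Delta^0_1$-categoricity are both equivalent to having finitely many atoms \cite{GD80,Rem81b}.
\item The relatively $\Delta^0_2$-categorical algebras are the finite products of copies of $\interval(1)$, $\interval(1+\eta)$ and $\interval(\omega)$ \cite{McC03}.
\item The relatively $\Delta^0_3$-categorical algebras are the finite products of copies of these three algebras, $\interval(\omega+\eta)$ and $\interval(\omega\cdot(1+\eta))$ \cite{McC02}.
\end{itemize}
The last algebra is the countably infinite atomic algebra whose quotient by the finite elements is atomless; it is written $\interval(\omega*\eta)$ in \cite{BKN26a}. The \emph{standard copy} of such a product is again built from the usual presentations of $\omega$ and $\QQ$.

\begin{theorem}\label{thm:ba1}
If $M$ is an infinite computably categorical Boolean algebra, then $\prcat(M)=\cone(\Delta^0_1)$.
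\end{theorem}

\begin{proof}
We have $M\cong\interval(U)$, where $U=r+\QQ$ for some finite $r\geq1$. Let $P\subseteq\QQ$ be the set of positive integers. Given $f\in\FF_1$, take a tame isomorphism $h:\interval(U)\to\interval(U^f)$.

The preimage of the element $[0,1)$ is infinite, so it includes a nonempty rational interval. Hence there is a primitive recursive sequence of disjoint nonzero elements $a_i$ below this preimage. The least points of $h(a_0),\dots,h(a_m)$ are distinct and lie in $[0,1)$, which misses $P$. By \eqref{eq:late}, $\max_{i\leq m}h(a_i)\geq f(m)$. Apply Lemma~\ref{lem:dom}.
\end{proof}

\begin{theorem}\label{thm:ba2}
If a Boolean algebra $M$ is relatively $\Delta^0_2$-categorical but not relatively $\Delta^0_1$-categorical, then $\prcat(M)=\cone(\Delta^0_2)$.
\end{theorem}

\begin{proof}
The standard copy $A$ has a factor $\interval(\omega)$. Given $f\in\FF_2$, form $B$ by replacing that factor with $\interval(\omega_f)$, and take a tame isomorphism $h:A\to B$. The interval $e_m$ from $(m,0)$ to $(m+1,0)$ is a join of exactly $f(m)+1$ atoms, and hence so is $h^{-1}(e_m)$. In $A$, the number of atoms below a finite element is found primitive recursively by adding the lengths of its intervals. So $f$ is tame, and Lemma~\ref{lem:dom} applies.
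\end{proof}

\begin{theorem}\label{thm:ba3}
If a Boolean algebra $M$ is relatively $\Delta^0_3$-categorical but not relatively $\Delta^0_2$-categorical, then $\prcat(M)=\cone(\Delta^0_3)$.
\end{theorem}

\begin{proof}
Say that $y$ \emph{splits} $a$ if $y\leq a$ and both $y$ and $a\wedge\neg y$ are infinite. We show that splittings are easy to find in the standard copy $A$, and then define a copy in which certain splittings have large codes.

\smallskip
\emph{Splitting in $A$:} Each of the orders $1+\eta$, $\omega+\eta$ and $\omega\cdot(1+\eta)$ arises from $\{-\infty\}\cup\QQ$ by replacing some points with copies of $\omega$. The \emph{position} of a point is the member of $\{-\infty\}\cup\QQ$ from which it came, and $\infty$ has position $+\infty$. An interval $[u,v)$ in one of these orders is infinite exactly when $u$ and $v$ have different positions. In $\interval(\omega)$, an element is infinite exactly when it is cofinite. Thus we can decide primitive recursively which components of an element $a\in A$ are infinite.

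Suppose that $a$ can be split. If it has two infinite components, let $\sigma(a)$ be the first of them. Otherwise its only infinite component is not in a factor $\interval(\omega)$, and so includes an interval $[u,v)$ whose ends have different positions. Choose $w$ with a rational position strictly between these, and let $\sigma(a)=[u,w)$. With the default value $0$ on other inputs, $\sigma$ is primitive recursive, and $\sigma(a)$ splits $a$ whenever $a$ can be split.

\smallskip
\emph{The copy $B$:} By hypothesis, $A$ has a factor $\interval(\omega+\eta)$ or $\interval(\omega\cdot(1+\eta))$. Fix one. Let $D$ be a punctual copy of $1+\eta$ in the first case, and of $\omega\cdot(1+\eta)$ in the second, with domain $\omega$ and least point $0$. In both cases $D\cdot\omega\cong D$.

Let $f\in\FF_3$. There is a computable relation $R$ such that
\[
s\geq f(m)\iff\forall i\,\exists t\,R(m,s,i,t).
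\]
Put
\[
L=\{(m,s,x)\in\omega\times\omega\times D:\ x=0\ \text{ or }\ (\forall i\leq x)\,\exists t\,R(m,s,i,t)\},
\]
where $i\leq x$ refers to the usual order on $\omega$. This set is c.e.\ and contains every $(m,s,0)$, so tagging makes it a punctual linear order.

The points with first coordinates $(m,s)$ form a nonempty finite set if $s<f(m)$, and a copy of $D$ if $s\geq f(m)$. So the points with first coordinate $m$ form an interval
\[
L_m=F_m+T_m,
\]
where $F_m$ is finite and nonempty, $T_m\cong D\cdot\omega\cong D$, and every point of $T_m$ has code at least $f(m)$. Form $B$ from $A$ by replacing the chosen factor with $\interval(L)$.

\smallskip
\emph{Verifying $B\cong A$:} If $D\cong\omega\cdot(1+\eta)$, then $L_m\cong D$, since $D$ begins with $\omega$. Hence $L\cong D\cdot\omega\cong D$.

Now let $D\cong1+\eta$. Write $\bigoplus_i C_i$ for the algebra of sequences in $\prod_i C_i$ that are almost everywhere $0$ or almost everywhere $1$. Then $\interval(L)\cong\bigoplus_m\interval(L_m)$, and $\interval(L_m)$ is the product of $|F_m|\geq1$ copies of $\interval(1)$ with $\interval(1+\eta)$. So $\interval(L)$ is the $\bigoplus$-sum of countably infinitely many copies each of $\interval(1)$ and $\interval(1+\eta)$. The same is true of $\interval(\omega+\eta)$. To see this, cut the order into pieces as
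\[
\omega+\eta\cong(1+1+\cdots)+(\cdots+(1+\eta)+(1+\eta)).
\]
An element has finitely many endpoints, so it either includes almost all pieces or misses almost all of them.

\smallskip
\emph{Bounding $f$:} The interval $L_m$ runs from $(m,0,0)$ to $(m+1,0,0)$, so it is an element of $B$ that can be named primitive recursively. It can be split, because $T_m\cong D$. If $y$ splits it, then both $y$ and its complement meet $T_m$, as $F_m$ is finite. Since $T_m$ is convex, $y$ has an endpoint in $T_m$, and therefore has code at least $f(m)$. For a tame isomorphism $h:A\to B$, it follows that
\[
h\bigl(\sigma(h^{-1}(L_m))\bigr)\geq f(m).
\]
The left side is a tame function of $m$, so Lemma~\ref{lem:dom} applies. Theorem~\ref{thm:ba3} is proved.
\end{proof}

\section{Trees as Partial Orders}

A tree is a partial order with a least element in which the predecessors of each node are well-ordered. Write $M[v]=\{z:z\geq v\}$, and call the immediate successors of a node its \emph{children}. A computably categorical tree has finite height \cite{Mil05}, and is of finite type in the sense of \cite{LMMS05}. We need only one clause of that definition: for each node $u$, the trees $M[v]$ with $v$ a child of $u$ fall into finitely many isomorphism types.

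\begin{theorem}\label{thm:tree}
If $M$ is a computably categorical tree that is not punctually categorical, then $\prcat(M)=\cone(\Delta^0_1)$.
\end{theorem}

\begin{proof}
Suppose first that some node $u$ has infinitely many children that are not leaves. Then for one such child $v$, infinitely many children $v'$ of $u$ satisfy $M[v']\cong M[v]$. Form $U$ from $M$ by attaching further copies $\{i\}\times M[v]$, for $i\in\omega$, directly above $u$. Then $U$ is punctual and $U\cong M$. Fix $w>v$, and apply Lemma~\ref{lem:delay} with
\[
P=\{(i,w):i\in\omega\},\qquad X_i=\{(i,v),(i,w)\}.
\]
No automorphism maps the chain $X_i$ into the antichain $P$.

Otherwise, since the height is finite, only finitely many nodes are not leaves. Make each of these a block by itself, and group the leaves into blocks according to their parent. Lemma~\ref{lem:blocks} applies.
\end{proof}

Theorems~\ref{thm:eq1}, \ref{thm:lo1}, \ref{thm:ba1} and~\ref{thm:tree} give part (1) of Theorem~\ref{thm:main}. Theorems~\ref{thm:eq2}, \ref{thm:lo2} and~\ref{thm:ba2} give part (2), and Theorem~\ref{thm:ba3} is part (3).

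\end{document}
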